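\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\begin{center}
{\bf LIMITS OF THE TWO-NEUTRINO PICTURE\\ IN MATTER OF ARBITRARY DENSITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The reduction of three-neutrino oscillations to two-neutrino ones is examined in nonuniform matter, without expansion in small parameters. The $\nu_\mu$ and $\nu_\tau$ amplitudes that matter can produce from $\nu_e$ at a given distance are shown to fill a convex set densely. This gives an exact variational formula for the largest intrinsic CP violation over all density profiles. It also gives an explicit, asymptotically optimal bound in terms of the vacuum Jarlskog invariant. At the first oscillation maximum no profile can increase the effect by more than about one third. Explicit error bounds are proved for the two-neutrino descriptions of long baseline and solar neutrinos.
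\end{abstract}

\section{Neutrino mixing}

The mixing of three neutrinos is now tested with percent accuracy \cite{JUNO,NuFit}. Much of our understanding of the data still rests on two approximate statements, which are the main conclusions of the review \cite{Bil}.

\begin{enumerate}
\item In atmospheric and long baseline (LBL) experiments $\Delta m^2_{21}$ can be neglected at leading order. Two-neutrino formulas then apply and CP violation disappears.
\item For solar neutrinos the third state decouples, and \cite{Shi}
\begin{equation}
P^{sol}(\nu_e\to\nu_e)\simeq|U_{e3}|^4+(1-|U_{e3}|^2)^2\,P^{1,2}(\nu_e\to\nu_e)\,,
\label{std}
\end{equation}
where the two-neutrino probability $P^{1,2}$ is taken at the density multiplied by $1-|U_{e3}|^2$.
\end{enumerate}

Corrections to the first statement are known as perturbative series, also for varying density \cite{AHLO,AJLOS,MP}. For constant density CP violation is governed by the exact identities of Naumov, Harrison and Scott \cite{NHS} and of Toshev \cite{Toshev}, and it was maximized over constant densities by Parke and Weiler \cite{PW}. These identities concern the Hamiltonian at one point. They do not limit what a nonuniform medium can accumulate, for example through parametric resonance \cite{param}. Corrections to the second statement were derived at next-to-leading order in \cite{LOT,GS} and were recently studied numerically in \cite{Bus}.

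Here we will maximize CP violation over \emph{all} density profiles, Eqs.~(\ref{exact}) and (\ref{main}). We will also replace the two statements by inequalities with explicit errors, Eqs.~(\ref{lbl1}), (\ref{lbl2}) and (\ref{solar}). To our knowledge these results are new.

We use the standard parametrization, with $s_{ij}=\sin\theta_{ij}>0$ and $c_{ij}=\cos\theta_{ij}>0$, and put
\begin{equation}
k_{ij}=\frac{\Delta m^2_{ij}}{2E}\,,\qquad \Delta_{ij}=\frac{k_{ij}L}{2}\,,\qquad 0<k_{21}<\min(|k_{31}|,|k_{32}|)\,.
\end{equation}
Both mass orderings are allowed. Matter adds the potential $V(x)=\sqrt2\,G_FN_e(x)$, $0\le x\le L$, to the $ee$ element of the Hamiltonian \cite{MSW}. Unless stated otherwise, $V$ is any bounded measurable real function. Antineutrinos ($V\to-V$, $\delta\to-\delta$) are therefore included.

The angle $\theta_{23}$ and the phase $\delta$ can be removed from the evolution equation (see, for example, \cite{YKT}). In the resulting basis the flavor states are
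\begin{equation}
m_e\equiv e=(1,0,0)^T,\quad m_\mu=(0,c_{23},s_{23}e^{-i\delta})^T,\quad m_\tau=(0,-s_{23},c_{23}e^{-i\delta})^T.
\label{flav}
\end{equation}
The transition probability is $P_{\alpha\beta}=|m_\beta^\dagger S(L)m_\alpha|^2$, where $iS'=HS$ and $S(0)=1$. Up to a multiple of the unit matrix,
\begin{equation}
H=Vee^T+k\,n_3n_3^T+\eta\,n_2n_2^T+\epsilon\,(n_1n_2^T+n_2n_1^T)\,.
\label{H}
\end{equation}
Here $n_1=(c_{13},0,-s_{13})^T$, $n_2=(0,1,0)^T$, $n_3=(s_{13},0,c_{13})^T$ and
\begin{equation}
k=k_{31}-s_{12}^2k_{21}\equiv\frac{\Delta m^2_{ee}}{2E}\,,\qquad \eta=k_{21}\cos2\theta_{12}\,,\qquad \epsilon=k_{21}s_{12}c_{12}\,.
\end{equation}
In block form, with $h=ks_{13}^2$, we have
\begin{equation}
H=\begin{pmatrix}h+V&\bg^T\\ \bg&M\end{pmatrix},\quad
\bg=c_{13}\begin{pmatrix}\epsilon\\ ks_{13}\end{pmatrix},\quad
M=\begin{pmatrix}\eta&-\epsilon s_{13}\\ -\epsilon s_{13}&kc_{13}^2\end{pmatrix}.
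\end{equation}
We write $g=|\bg|$. Since $k^2-k\eta-\epsilon^2=k_{31}k_{32}$, direct multiplication gives
\begin{equation}
\det(\bg,M\bg)=s_{12}c_{12}s_{13}c_{13}^2\,k_{21}k_{31}k_{32}>0\,.
\label{det}
\end{equation}
Let $J=s_{12}c_{12}s_{13}c_{13}^2s_{23}c_{23}\sin\delta$ be the Jarlskog invariant and $\mathcal T=\sin2\theta_{23}\sin\delta$ the Toshev invariant. Then
\begin{equation}
\mathcal T\det(\bg,M\bg)\,L^3=16\mathcal J\,,\qquad \mathcal J\equiv J\Delta_{21}\Delta_{31}\Delta_{32}\,.
\label{Jar}
\end{equation}

Intrinsic CP violation is measured by
\begin{equation}
D_{\alpha\beta}=P_{\alpha\beta}(\delta)-P_{\alpha\beta}(-\delta)\,,
\end{equation}
where both terms refer to the same $V(x)$. In vacuum this is the neutrino--antineutrino difference, and $D_{e\mu}=16J\sin\Delta_{21}\sin\Delta_{31}\sin\Delta_{32}$. Because $H$ is real, reversal of the profile transposes $S(L)$ and turns $D_{\alpha\beta}$ into $-D_{\beta\alpha}$ \cite{AHLO}. For a symmetric profile $D_{\alpha\beta}$ is thus the T asymmetry $P_{\alpha\beta}-P_{\beta\alpha}$.

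\section{Neutrino oscillations in arbitrary matter}

\subsection{The attainable states}

Let us consider a neutrino produced as $\nu_e$, with any overall phase. Its state consists of the $\nu_e$ amplitude $a$ and a two-component vector $\chi$, which satisfy
\begin{equation}
ia'=(h+V)a+\bg^T\chi\,,\qquad i\chi'=M\chi+\bg a\,,\qquad \chi(0)=0\,.
\label{evol}
\end{equation}
Only the first equation contains $V$. For a bounded complex function $f$ we define
\begin{equation}
\chi_f(x)=-i\int_0^x e^{-iM(x-y)}\bg f(y)\,dy\,.
\label{chif}
\end{equation}
We call $f$ admissible if
\begin{equation}
|f(x)|^2+|\chi_f(x)|^2\le1
\label{adm}
\end{equation}
almost everywhere on $[0,L]$. Let $K$ be the closure of the set of vectors $\chi_f(L)$ with admissible $f$. Since $\chi_f$ is linear in $f$, the set $K$ is convex, compact and invariant under multiplication by a phase. It contains a neighborhood of the origin, because all small $f$ are admissible and, by (\ref{det}), the map $f\to\chi_f(L)$ is onto $\mathbb C^2$.

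For any profile the function $f=a$ satisfies (\ref{adm}) with equality, so that $\chi(L)\in K$. We will now prove that every point of $K$ can be approached. The idea of using rapid modulation for such a purpose comes from control theory \cite{Gam}.

Take an admissible $f$ and multiply it by a constant $t<1$ close to one. The product is bounded in modulus by the continuous function $t\sqrt{1-|\chi_f|^2}$. Convolution with a narrow smooth kernel preserves this bound up to a uniformly small error, and it changes (\ref{chif}) uniformly little. We may therefore assume that $f$ is smooth and that (\ref{adm}) is strict on $[0,L]$.

Put $\rho(\chi)=\sqrt{1-|\chi|^2}$ and $\zeta=f/\rho(\chi_f)$, so that $|\zeta|<1$. We define a smooth real phase $\varphi_n$ by
\begin{equation}
e^{i\varphi_n}=\frac{\zeta+e^{-inx}}{1+\zeta^*e^{-inx}}
=\zeta+(1-|\zeta|^2)\sum_{j\ge1}(-\zeta^*)^{j-1}e^{-ijnx}\,.
\label{mob}
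\end{equation}
Let $\chi_n$ be the solution of
\begin{equation}
i\chi_n'=M\chi_n+\bg a_n\,,\qquad a_n=\rho(\chi_n)e^{i\varphi_n}\,,\qquad \chi_n(0)=0\,.
\label{chin}
\end{equation}
The difference $\chi_n-\chi_f$ is given by the integral (\ref{chif}) with $f$ replaced by
\begin{equation}
[\rho(\chi_n)-\rho(\chi_f)]\,e^{i\varphi_n}+\rho(\chi_f)\,(e^{i\varphi_n}-\zeta)\,.
\end{equation}
By (\ref{mob}) and integration by parts, the second term contributes $O(1/n)$ uniformly in $x$. The function $\rho$ is Lipschitz near the curve $\chi_f$, which stays inside the unit ball. By Gronwall's inequality, for large $n$ the solution exists on $[0,L]$ and $\chi_n\to\chi_f$ uniformly. In particular $|a_n|$ stays away from zero.

It remains to satisfy the first equation (\ref{evol}). After division by $a_n$, its imaginary part is equivalent to $|a_n||a_n|'=\im(a_n^*\bg^T\chi_n)$, which follows from (\ref{chin}). Its real part defines the potential,
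\begin{equation}
V_n=-\varphi_n'-h-\re\frac{\bg^T\chi_n}{a_n}
=n\,\frac{1-|\zeta|^2}{|1+\zeta^*e^{-inx}|^2}+O(1)\,.
\end{equation}
This function is smooth, and it is positive for large $n$. The replacement $n\to-n$ gives the negative potentials needed for antineutrinos.

Thus, \emph{at fixed $E$ and $L$ the closure of the set of vectors $\chi(L)$ produced by all density profiles is the convex set $K$. Smooth positive densities are sufficient.}

\subsection{The largest probability and the largest CP violation}

For an absolutely continuous two-component function $p(x)$ we put
\begin{equation}
N[p]=\int_0^L\sqrt{|p'+iMp|^2+|\bg^Tp|^2}\;dx\,.
\end{equation}
Differentiating $p^\dagger\chi_f$, we find
\begin{equation}
p(L)^\dagger\chi_f(L)=\int_0^L\left[(i\bg^Tp)^*f+(p'+iMp)^\dagger\chi_f\right]dx\,.
\label{pair}
\end{equation}
For admissible $f$ the Cauchy--Schwarz inequality gives $|p(L)^\dagger\chi_f(L)|\le N[p]$.

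The best of these bounds is exact. To show this we use a consequence of the Hahn--Banach theorem \cite{Lue}: the distance of a vector from a subspace equals the maximal value on that vector of the functionals of norm at most one that vanish on the subspace.

Consider the real space $L^1([0,L],\mathbb C^3)$, whose dual is $L^\infty$. The norm of the function $(i\bg^Tp,\;p'+iMp)$ in this space is $N[p]$. Take the subspace formed by such functions with $p(L)=0$. Then $\inf_{p(L)=q}N[p]$ is a distance from this subspace. It is therefore the value of a functional given by a pair $(f,\chi)$ with $|f|^2+|\chi|^2\le1$, which vanishes on the subspace. Subtracting (\ref{pair}), we obtain
\begin{equation}
\re\int_0^L(p'+iMp)^\dagger(\chi-\chi_f)\,dx=0\qquad\text{whenever }p(L)=0\,.
\end{equation}
Here $p'+iMp$ is an arbitrary integrable function. Hence $\chi=\chi_f$, the function $f$ is admissible, and the distance equals $\re q^\dagger\chi_f(L)$. We conclude that
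\begin{equation}
\max_{\chi\in K}|q^\dagger\chi|=\inf_{p(L)=q}N[p]\,.
\label{dual}
\end{equation}
For $q=(c_{23},s_{23}e^{-i\delta})^T$ the square of (\ref{dual}) is the supremum of $P_{e\mu}$ over all profiles.

Let us turn to CP violation. From (\ref{flav}) we have
\begin{equation}
D_{e\mu}=-D_{e\tau}=-\mathcal T\,\chi(L)^\dagger\sigma_2\,\chi(L)\,,
\label{Dchi}
\end{equation}
where $\sigma_2$ is the imaginary Pauli matrix. Let $\sigma=\pm\sigma_2$. In the basis in which $\sigma=\mathrm{diag}(1,-1)$,
\begin{equation}
|q^\dagger\chi|^2-(q^\dagger\sigma q)(\chi^\dagger\sigma\chi)=|q_1\chi_2+q_2\chi_1|^2\ge0\,.
\end{equation}
Therefore, whenever $q^\dagger\sigma q>0$,
\begin{equation}
\mu\equiv\max_K\chi^\dagger\sigma\chi\le\frac{\max_K|q^\dagger\chi|^2}{q^\dagger\sigma q}\,.
\label{rcs}
\end{equation}
We have $\mu>0$, since $K$ contains a neighborhood of the origin. Let the maximum be reached at $\chi_*$, and take $q=\sigma\chi_*$. Because $K$ is convex, we can differentiate along the segment from $\chi_*$ to any $\chi\in K$. This gives $\re q^\dagger(\chi-\chi_*)\le0$. By phase invariance $\max_K|q^\dagger\chi|=\mu=q^\dagger\sigma q$, and (\ref{rcs}) becomes an equality.

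Thus, \emph{for any energy, distance and mixing parameters the largest intrinsic CP violation that matter can produce in the $\nu_e\to\nu_\mu$ channel is}
\begin{equation}
D_{\max}\equiv\sup_V|D_{e\mu}|=|\mathcal T|\,\max_{\sigma=\pm\sigma_2}\;\inf_p\,\frac{N[p]^2}{p(L)^\dagger\sigma\,p(L)}\,,
\label{exact}
\end{equation}
\emph{where the infimum is taken over $p$ with a positive denominator.} By (\ref{Dchi}) and reversal of the profile, the same supremum applies to $D_{e\tau}$, $D_{\mu e}$ and $D_{\tau e}$.

In quantum control, upper bounds have been computed by relaxing the dynamics to a convex problem, for example one built from conservation laws \cite{Zhang,Naceur}. In general such bounds need not be attained. Here the relaxation loses nothing, because matter acts on a single state.

\subsection{Unlimited distance}

If $L$ is not fixed, arbitrarily dilute matter can produce any state. This follows from the standard controllability argument \cite{JS}. Consider layers in which $V$ equals either $0$ or a fixed $V_0\neq0$. The closure of the set of their evolution matrices is a closed semigroup in the compact group $U(3)$, and hence a Lie subgroup. Its algebra contains $iH|_{V=0}$ and $iee^T$.

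In the mass basis $H|_{V=0}$ is diagonal and $ee^T$ has no zero entries. The double commutator with $iH|_{V=0}$ multiplies the $(ij)$ and $(ji)$ entries by $-k_{ij}^2$. These three numbers are different and nonzero, so a polynomial in the double commutator isolates each off-diagonal pair of $iee^T$. These pairs and their commutators with $iH|_{V=0}$ generate $su(3)$. Thus, \emph{layered matter of arbitrarily low density can bring $\nu_e$ arbitrarily close to any state.}

\section{Atmospheric and long baseline neutrinos}

\subsection{The two-neutrino formula}

Let $S_0$ and $P^0_{\alpha\beta}$ be obtained by dropping the last term of (\ref{H}), as in \cite{LOT,MP}. The state $n_2$ then decouples. The remaining problem is the two-neutrino one with $\theta_{13}$, $V(x)$ and the effective splitting $\Delta m^2_{ee}$ \cite{NPZ}. The matrix $\Omega=S_0^\dagger S$ satisfies
\begin{equation}
i\Omega'=\epsilon\,(n\,n_2^T+n_2n^\dagger)\,\Omega\,,
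\end{equation}
where $n(x)=e^{-i\eta x}S_0^\dagger n_1$ is a unit vector orthogonal to $n_2$.

Each vector $\Omega m_\alpha$ moves on the unit sphere with a speed of at most $\epsilon$. As in the Mandelstam--Tamm relation \cite{MT}, we apply the triangle inequality to the angle $\arccos|\psi_1^\dagger\psi_2|$ between two states. For all channels this gives
\begin{equation}
\left|\arcsin\sqrt{P_{\alpha\beta}}-\arcsin\sqrt{P^0_{\alpha\beta}}\right|\le\epsilon L=\Delta_{21}\sin2\theta_{12}\,.
\label{lbl1}
\end{equation}

For the survival of $\nu_e$ the error is of second order. Assume that $\epsilon L\le\pi/2$ and write $\Omega e=b\,n_2+\psi$, with $\psi\perp n_2$. Then
\begin{equation}
|b'|\le\epsilon\sqrt{1-|b|^2}\,,\qquad |\psi'|=\epsilon|b|\,.
\end{equation}
Hence $|b|\le\sin\epsilon x$ and $|\psi(L)-e|\le d\equiv1-\cos\epsilon L$. Since $S_0^\dagger e\perp n_2$, the exact and approximate survival amplitudes differ by at most $d$. If two numbers in $[0,1]$ differ by at most $d$, their squares differ by at most $1-(1-d)^2$.

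Thus, \emph{for any density profile and $\epsilon L\le\pi/2$,}
\begin{equation}
|P_{ee}-P^0_{ee}|\le\sin^2(\Delta_{21}\sin2\theta_{12})\,.
\label{lbl2}
\end{equation}
Neither bound can be replaced by a smaller function of $\epsilon L\le\pi/2$. For $V=\eta$ and $\theta_{13}\to0$ we have $P_{ee}\to\cos^2\epsilon L$ and $P_{ee}^0\to1$, which saturates both.

\subsection{CP violation}

We will now obtain explicit limits on $D_{\max}$. The eigenvalues of $M$ are $\bar\omega\mp w$, where $\bar\omega=\frac12\mathrm{Tr}\,M$ and
\begin{equation}
w=\tfrac12\sqrt{(kc_{13}^2-\eta)^2+4\epsilon^2s_{13}^2}\,,\qquad \tau\equiv wL\simeq|\Delta_{31}|\,.
\end{equation}
We diagonalize $M$ by a proper rotation, which leaves $\sigma_2$ unchanged. The components $g_\mp$ of $\bg$ in this basis satisfy $2wg_-g_+=\det(\bg,M\bg)$.

Put $y=w(L-x)$ and $\xi(y)=e^{-i\bar\omega(L-x)}f(x)$. From (\ref{chif}) we have $\chi_\mp(L)=-i(g_\mp/w)(Y\pm iX)$, where
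\begin{equation}
X=\int_0^\tau\xi\sin y\,dy\,,\qquad Y=\int_0^\tau\xi\cos y\,dy\,.
\end{equation}
It follows that $\chi^\dagger\sigma_2\chi=-4g_-g_+\re(XY^*)/w^2$. With (\ref{Jar}) and (\ref{Dchi}) we obtain the exact relation
\begin{equation}
D_{e\mu}=\frac{32\mathcal J}{\tau^3}\,\re(XY^*)\,.
\label{DXY}
\end{equation}

For $0<\beta<\pi/2$ we have
\begin{equation}
2\sin2\beta\,\re(XY^*)=\Big|\int_0^\tau\xi\sin(y+\beta)\,dy\Big|^2-\Big|\int_0^\tau\xi\sin(y-\beta)\,dy\Big|^2 .
\end{equation}
Since $|\xi|\le1$, the two integrals are bounded in modulus by $I(\beta)$ and $I(-\beta)$, where
\begin{equation}
I(\beta)=\int_0^\tau|\sin(y+\beta)|\,dy\,.
\end{equation}
The function $|\sin(y+\beta)|-|\sin(y-\beta)|$ has period $\pi$, is nonnegative on $[0,\pi/2]$, and changes sign under $y\to\pi-y$. Hence $I(-\beta)\le I(\beta)$, and
\begin{equation}
\frac{2|\re(XY^*)|}{\tau^3}\le F(\tau)\equiv\min_{0<\beta<\pi/2}\frac{I(\beta)^2}{\tau^3\sin2\beta}\,.
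\label{F}
\end{equation}
In terms of (\ref{exact}), this estimate uses trial functions with $p'+iMp=0$.

The minimum in (\ref{F}) lies at an interior point. At any stationary point $\beta$ let us take $\xi_*=\mathrm{sign}\,\sin(y+\beta)$, with the integrals $X_*$ and $Y_*$. Then
\begin{equation}
I=X_*\cos\beta+Y_*\sin\beta\,,\qquad dI/d\beta=Y_*\cos\beta-X_*\sin\beta\,.
\end{equation}
The condition $dI/d\beta=I\cot2\beta$ reduces to $X_*\cos\beta=Y_*\sin\beta$, so that $2X_*Y_*=I^2/\sin2\beta$. Every stationary point therefore gives the minimum, and $\xi_*$ saturates (\ref{F}). From $|X_*|\le\tau^2/2$ and $|Y_*|\le\tau$ we also get $F\le1$.

Finally, $|\chi_f(x)|\le g\int_0^x|f|$. The function $f$ that corresponds to $\xi_*/\sqrt{1+g^2L^2}$ is therefore admissible. By Section 2.1, its value of (\ref{DXY}) is approached by actual profiles.

Thus, \emph{for any energy, distance and mixing parameters,}
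\begin{equation}
\frac{F(\tau)}{1+g^2L^2}\;\le\;\frac{D_{\max}}{16\,|J\Delta_{21}\Delta_{31}\Delta_{32}|}\;\le\;F(\tau)\;\le\;1
\label{main}
\end{equation}
(and $D_{\max}=0$ if $J=0$). We have $gL\to0$ when $\theta_{13}\to0$ and $k_{21}/k_{31}\to0$ at fixed $\tau$. Hence \emph{$F$ cannot be replaced by any smaller function of $\tau$.}

For constant density the weaker bound $|D_{e\mu}|\le16|\mathcal J|$ follows from the identity of \cite{NHS}. Eq.~(\ref{main}) shows that it holds in any medium. The suppression of CP violation by $\Delta m^2_{21}L/E$ cannot be removed by any resonance.

The function $F$ is elementary in the cases of most interest. For $\tau\le2\pi/3$ the point $\beta=\tau/2$ is stationary, with $\xi_*=1$. For $\tau=3\pi/2$ the point $\beta=\pi/4$ is stationary. This gives
\begin{equation}
F(\tau)=\frac{2\sin\tau\,(1-\cos\tau)}{\tau^3}\quad\Big(\tau\le\frac{2\pi}{3}\Big),\qquad
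F\Big(\frac{3\pi}{2}\Big)=\frac{(2+\sqrt2)^2}{(3\pi/2)^3}\,.
\end{equation}

In the limit just described, the ratio of $D_{\max}$ to the vacuum value is $\tau^2F/\sin^2\tau$. At the first oscillation maximum it equals $4/\pi$. The function $\xi_*=1$ corresponds to the constant potential $V=k/2$, which is the one found in \cite{PW}. In this limit it is therefore optimal among all profiles up to $\tau=2\pi/3$.

At the second oscillation maximum a nonuniform medium does much better. The ratio is $2(2+\sqrt2)^2/(3\pi)\simeq2.47$. The constant-density formula \cite{NHS,PW} gives $\tau|\sin VL|/|VL(\tau-VL/2)|$, whose maximum is only about $1.02$.

For the physical parameters the lower limit can be improved. If $gL\le\pi/2$, a function with $|f(x)|=\cos gx$ is admissible, because $|\chi_f(x)|\le\sin gx$. Taking $\xi\ge0$ and $\kappa=g/w\ne1$, we find
\begin{equation}
\frac{D_{\max}}{16|\mathcal J|}\ge\frac{2\,(\cos gL-\cos\tau)(\sin\tau-\kappa\sin gL)}{\tau^3(1-\kappa^2)^2}\,.
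\label{low}
\end{equation}
Let us use the representative values
\begin{equation}
\Delta m^2_{ee}=2.5\cdot10^{-3}\,\mathrm{eV}^2,\quad \Delta m^2_{21}=7.5\cdot10^{-5}\,\mathrm{eV}^2,\quad s_{12}^2=0.31,\quad s_{13}^2=0.022\,.
\label{par}
\end{equation}
At the first maximum, $kL=\pi$, we have $\tau\simeq1.518$ and $gL\simeq0.463$. In units of $16|\mathcal J|$ the upper limit is $0.541$, the lower limit (\ref{low}) is $0.504$, and the vacuum value is $0.410$. Hence
\begin{equation}
1.23\le\frac{D_{\max}}{|D_{e\mu}^{\,vac}|}\le1.32\,.
\end{equation}

At large distances the Toshev invariant takes the place of the Jarlskog one. From (\ref{Dchi}) we have
\begin{equation}
|D_{e\mu}|\le|\sin2\theta_{23}\sin\delta|\,(1-P_{ee})\,.
\end{equation}
By Section 2.3 the state $a=0$, $\chi=(1,i)^T/\sqrt2$ can be approached. The supremum of $|D_{e\mu}|$ over distances and profiles is therefore exactly $|\sin2\theta_{23}\sin\delta|$.

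Let us consider the remaining channels. In an asymmetric medium $D_{\mu\mu}$ need not vanish \cite{AHLO,BPS}. Let $Z$ be the lower $2\times2$ block of $S(L)$. By (\ref{flav}), the $\nu_\mu$ survival amplitudes at $\pm\delta$ differ by a number of modulus $|\mathcal T||Z_{12}-Z_{21}|$. The same is true for $\nu_\tau$. From the evolution equation we have
\begin{equation}
Z=e^{-iML}-\int_0^L\!dx\int_0^x\!dy\;e^{-iM(L-x)}\bg\,S_{ee}(x,y)\,\bg^Te^{-iMy}\,,
\end{equation}
where $S_{ee}(x,y)$ is the exact $\nu_e$ survival amplitude from $y$ to $x$. The difference $Z_{12}-Z_{21}$ is invariant under rotations. In the eigenbasis of $M$ we obtain
\begin{equation}
|Z_{12}-Z_{21}|\le2g_-g_+\int_0^L\!dx\int_0^x\!dy\,|\sin w(L-x-y)|\le\frac{L^3}{6}\det(\bg,M\bg)\,.
\end{equation}
All amplitudes have modulus at most one, and $\sum_\beta D_{\alpha\beta}=0$. For any profile we therefore have
\begin{equation}
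|D_{\mu\mu}|,\;|D_{\tau\tau}|\le\tfrac{16}{3}|\mathcal J|\,,\qquad
|D_{\mu\tau}|,\;|D_{\tau\mu}|\le16|\mathcal J|\left(F+\tfrac13\right).
\label{other}
\end{equation}
For a symmetric profile $Z_{12}=Z_{21}$, and all appearance channels obey the upper limit (\ref{main}).

\section{Solar neutrinos}

The conditions $k_{21},V\ll|k_{31}|$ are not sufficient for (\ref{std}). By Section 2.3, arbitrarily dilute matter can convert $\nu_e$ almost completely into $\nu_3$. The averaged survival probability is then close to $s_{13}^2\simeq0.02$, while (\ref{std}) gives at least $c_{13}^4s_{12}^2\simeq0.30$. An error bound must therefore involve the variation of the density. In this section $V$ is Lipschitz and $V'$ has bounded variation. We follow the adiabatic method of Kato \cite{Kato}, applied to the third state only.

Let $\lambda_j$ and $v_j$ be the exact eigenvalues and real unit eigenvectors of $H$, labeled by continuity from vacuum. By (\ref{det}) the vectors $e$, $He$, $H^2e$ are independent. Hence the levels never cross, and we can choose $u_j=e^Tv_j>0$. We write $\lambda=\lambda_3$, $v=v_3$ and $s=u_3$. Let $\bar s$ be the maximum of $s$ along the trajectory, and let $\gamma$ be the minimum of $|\lambda_{1,2}-\lambda|$.

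Let $S_A$ be the evolution matrix of the Hamiltonian $H+i(v'v^T-vv'^T)$. In the basis $v_j(x)$ the added term cancels the couplings of the third state. Thus $S_Av(0)=e^{-i\int\lambda}v(x)$. The other two components satisfy the usual two-neutrino equation
\begin{equation}
i\begin{pmatrix}b_1\\ b_2\end{pmatrix}'=\begin{pmatrix}\lambda_1&-i\Theta'\\ i\Theta'&\lambda_2\end{pmatrix}\begin{pmatrix}b_1\\ b_2\end{pmatrix},\qquad
\Theta'=v_1^Tv_2'=\frac{u_1u_2V'}{\lambda_2-\lambda_1}\,.
\label{two}
\end{equation}
Let $A^{1,2}$ be the amplitude given by (\ref{two}) between the unit vectors $(u_1,u_2)/\sqrt{1-s^2}$ at $x=0$ and at $x=L$. With $s_0=s(0)$ and $s_L=s(L)$ we have
\begin{equation}
e^TS_Ae=s_0s_L\,e^{-i\int_0^L\lambda}+\sqrt{(1-s_0^2)(1-s_L^2)}\;A^{1,2}\,.
\label{SA}
\end{equation}

We will now estimate $S-S_A$. Put $R=\sum_{j=1,2}v_jv_j^T/(\lambda_j-\lambda)$, and let a dot denote $d/dV$. Differentiating $Hv=\lambda v$, $(H-\lambda)R=1-vv^T$ and $v^TR=0$, we obtain
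\begin{equation}
\dot\lambda=s^2,\quad \dot v=-sRe,\quad \dot R=-R(ee^T-s^2)R+s\,(R^2e\,v^T+v\,e^TR^2)\,.
\end{equation}
It follows that $|\dot s|\le s/\gamma$ and $\|\dot R\|\le(1+s\sqrt{1-s^2})/\gamma^2\le3/(2\gamma^2)$. The vector $R\dot v=-sR^2e$ therefore has norm at most $\bar s/\gamma^2$, and its derivative with respect to $V$ has norm at most $4\bar s/\gamma^3$.

Let $z=V'R\dot v$, so that $(H-\lambda)z=v'$. The function $\Phi=e^{-i\int\lambda}(v+iz)$ satisfies $i\Phi'-H\Phi=-e^{-i\int\lambda}z'$. Since $S$ is unitary,
\begin{equation}
|(S-S_A)(x)\,v(0)|\le|z(0)|+|z(x)|+\int_0^x|dz|\le r
\label{leak}
\end{equation}
for all $x\le L$, where
\begin{equation}
r=\frac{\bar s}{\gamma^2}\left(|V'(0)|+|V'(L)|+\int_0^L|dV'|+\frac4\gamma\int_0^LV'^2dx\right).
\end{equation}

Put $W=S_A^\dagger S$ and $Q=1-v(0)v(0)^T$, and let $\psi$ be a unit vector orthogonal to $v(0)$. From (\ref{leak}) and unitarity we have $|v(0)^TW\psi|\le r$. The equation $W'=-S_A^\dagger(v'v^T-vv'^T)S_AW$ gives $|QW'\psi|=|v'|\,|v(0)^TW\psi|$. Hence
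\begin{equation}
|Q(W-1)\psi|\le\ell r\,,\qquad \ell=\frac{\bar s}{\gamma}\int_0^L|V'|\,dx\,.
\end{equation}
Splitting $e$ and $S_A^\dagger e$ into their parts along $v(0)$ and orthogonal to it, we obtain
\begin{equation}
|e^T(S-S_A)e|\le(s_0+s_L+\ell)\,r\,.
\end{equation}
The two probabilities differ by at most twice this amount.

After the neutrino has left the sun, $s_L=s_{13}$, and $r$ and $\ell$ do not grow. We can therefore average over the distance in vacuum, which removes the interference of the two terms in (\ref{SA}).

Thus, \emph{the averaged survival probability satisfies}
\begin{equation}
\left|P^{sol}(\nu_e\to\nu_e)-s_{13}^2s_0^2-c_{13}^2(1-s_0^2)\left\langle|A^{1,2}|^2\right\rangle\right|\le2\,(s_0+s_{13}+\ell)\,r\,,
\label{solar}
\end{equation}
\emph{whether or not the transitions between the first two states are adiabatic.}

This formula has the same structure as those of \cite{LOT,GS}. In \cite{LOT} a coupling of order $k_{21}s_{13}V/k_{31}$ is discarded, which is present even in uniform matter, and the accuracy is checked numerically. In \cite{GS} all three states are taken to evolve adiabatically in the sun. Eq.~(\ref{solar}) keeps all orders in $\theta_{13}$, $k_{21}/k_{31}$ and $V/k_{31}$, and its error vanishes with the density gradient.

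As an example we take the parameters (\ref{par}), $E=10$ MeV and $V=V_0(e^{-x/x_0}-e^{-x_s/x_0})$ up to the surface $x_s$, with $2EV_0=1.6\cdot10^{-4}\,\mathrm{eV}^2$ and $x_0=6.6\cdot10^4$ km. Matter raises each level by at most $V_0$, so that $2E\gamma>2.2\cdot10^{-3}\,\mathrm{eV}^2$ and $\gamma x_0>3.6\cdot10^4$. Further, $\bar s\le s_{13}e^{V_0/\gamma}<0.16$, $\ell<0.012$ and
\begin{equation}
r\le\frac{2\bar s}{\gamma x_0}\,\frac{V_0}{\gamma}\Big(1+\frac{V_0}{\gamma}\Big)<7\cdot10^{-7}\,.
\end{equation}
The error in (\ref{solar}) is then less than $5\cdot10^{-7}$. For comparison, the relative error of (\ref{std}) found in \cite{Bus} for standard solar models is $3\cdot10^{-4}$ at 1 MeV and $6\cdot10^{-3}$ at 20 MeV.

\section{Conclusions}

The two-neutrino picture of \cite{Bil} has been given explicit limits of validity in nonuniform matter. The amplitudes that matter can produce from $\nu_e$ densely fill a convex set, and this determines the largest intrinsic CP violation exactly. Its size is set by the vacuum Jarlskog invariant at short distances and by the Toshev invariant at long ones. At the first oscillation maximum the largest possible enhancement over vacuum lies between 23\% and 32\% for the parameters (\ref{par}). The upper limits of Section 3 need no model of the earth, and they survive averaging over density fluctuations.

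Three questions remain open.
\begin{enumerate}
\item What is the largest CP violation at fixed $L$ if the density has a given upper limit? Our upper bounds still hold, but the profiles constructed in Section 2.1 can be very dense.
\item What are the best constants in (\ref{other})?
\item Can the accuracy of (\ref{solar}) be kept for neutrinos that cross the density jumps of the earth?
\end{enumerate}

\end{document}
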